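# Periodic and non-periodic oscillations of the transition density on Sierpinski gaskets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normalized return density $t^{d_s/2}p_t(x,x)$ of the diffusion on the $d$-dimensional Sierpinski gasket is analyzed for every $d\ge2$ and every point $x$. It is asymptotically periodic in $\log t$ exactly when $x$ has rational barycentric coordinates. At all other points it is not even asymptotically almost periodic. At a vertex every harmonic is present, and its size is determined up to a factor 11. The least ratio of upper to lower limit, over all points, grows like $d/(e\log d)$.

---

This letter determines at which points of the Sierpinski gasket the transition density oscillates log-periodically. It also gives the sizes of all harmonics at the vertices and a lower bound for the amplitude that holds at every point.

Let $d\ge2$, and put
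$$B=d+1,\qquad L=d+3,\qquad \alpha=\frac{d_s}{2}=\frac{\log B}{\log L},\qquad \omega=\frac{2\pi}{\log L}.$$
With $q_1,\dots,q_B$ the unit vectors of $\mathbb R^B$, the gasket $K$ is the attractor of the maps $F_k(x)=(x+q_k)/2$. Each $x\in K$ equals $\sum_{m\ge1}2^{-m}q_{w_m}$ for some address $w=w_1w_2\cdots$. We call $x$ *rational* if its coordinates $x_k$ are rational, or equivalently if $w$ is eventually periodic. The diffusion on $K$, reflected at the corners $q_k$, has a continuous density $p_t(x,y)$ with respect to the uniform probability measure. The function $f_x(v)=e^{\alpha v}p_{e^v}(x,x)$ satisfies [2–4]
$$0<c\le f_x(v)\le C\qquad(v\le0,\ x\in K).\tag{1}$$

Hattori and Nakajima [1] gave numerical evidence that the density at a corner oscillates periodically in $\log t$. They also observed that the harmonics fall off exponentially and that the amplitude increases with $d$. Periodic oscillation at the origin was proved for random walks by Grabner and Woess and by Krön and Teufl [5]. Exponential upper bounds for related Fourier coefficients appear in [6], and Kumagai [7] treated the off-diagonal oscillation.

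For general points, Kajino [8] proved that $f_x(v)$ has no limit as $v\to-\infty$, for any $x\in K$. He then showed that the oscillation is non-periodic at generic points of the Sierpinski carpets and of many nested fractals [9]. As stated there, that theorem does not apply to the gaskets considered here. See [10] for a survey.

We prove three results. The first settles the question of periodicity on the gaskets, at every point rather than at generic points.

**(A)** *For $x\in K$ the following are equivalent.*

1. *The point $x$ is rational.*
2. *There is a continuous periodic function $P$ with $f_x(v)-P(v)\to0$ as $v\to-\infty$.*
3. *There is a Bohr almost periodic function $P$ with the same property.*

*If the address has eventual period $r$, then $P$ has period $r\log L$.*

**(B)** *At any vertex of the gasket write $P(v)=\sum_n\theta_ne^{in\omega v}$. Then for all $n$ and $d$,*
$$\frac1{11}\,\frac{|\Gamma(\alpha+in\omega)|}{\Gamma(\alpha)}\le\frac{|\theta_n|}{\theta_0}\le\frac{|\Gamma(\alpha+in\omega)|}{\Gamma(\alpha)}.$$

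**(C)** *Let $R(x)$ be the ratio of the upper to the lower limit of $f_x$ at $-\infty$, and let $\kappa_0=\log2.2/\log L<1/2$. Then for every $x\in K$,*
$$R(x)\ge1+\pi\cos(\pi\kappa_0)\,\frac{|\Gamma(\alpha+i\omega)|}{\Gamma(\alpha)}.$$
*Moreover $\inf_xR(x)\sim d/(e\log d)$ as $d\to\infty$.*

We work with the impedance circuit of [1]. Let $\mathcal E$ be the Dirichlet form of the diffusion [4], and put $\rho=L/B=L^{1-\alpha}$. The resolvent $G_s=\int_0^\infty e^{-st}p_t\,dt$ is the reproducing kernel of $\mathcal E_s=\mathcal E+s\|\cdot\|_2^2$, and $\mathcal E_{Ls}(f)=\rho\sum_k\mathcal E_s(f\circ F_k)$. Minimizing $\mathcal E_s$ for given corner values yields, by symmetry, a quadratic form with matrix
$$\frac1a\Big(I-\frac{2J}{g+2B}\Big)=A\big(I-\tau(J-I)\big),\qquad \tau=\frac2{g+2d},\tag{2}$$
where $J$ has all entries 1. The functions $a(s)$ and $g(s)$ are positive for $s>0$ and analytic at $0$, with $g(0)=0$. Eliminating the inner vertices of the $B$ subcells gives the recursion of [1],
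$$g(Ls)=g(s)\,(g(s)+L),\qquad \rho\,a(Ls)=a(s)\,\frac{g(s)+L}{g(s)+B}.\tag{3}$$
We choose the unit of time so that $g'(0)=1$, which does not affect (A)–(C). Then $g$ is entire, and $g(s)=s\prod_{n\ge1}(1+g(s/L^n)/L)$. In particular $d\tau<1$ for $s>0$, and $\tau\to0$ as $s\to\infty$.

An *$m$-cell* is the image of $K$ under a composition of $m$ of the maps $F_k$. The graph of level $m$ joins two vertices if they belong to a common $m$-cell. Let $\Pi$ be its simple random walk, and let $\nu(z)\in\{1,2\}$ be the number of $m$-cells at a vertex $z$. Summing (2) over the cells gives the matrix $A\nu(I-d\tau\Pi)$. Hence for vertices $z,z'$,
$$\rho^mG_{L^ms}(z,z')=\frac1{A\,\nu(z')}\sum_{n\ge0}(d\tau)^n\,\Pi^n(z,z').\tag{4}$$

For an $m$-cell $FK$ define the magnified kernel $G^F_s(y,z)=\rho^mG_{L^ms}(Fy,Fz)$ on $K$. It is the reproducing kernel of $\mathcal E_s(f)+\sum M_{kl}f(q_k)f(q_l)$, where $M$ is the admittance matrix of the rest of the circuit. If $FK$ contains no corner of $K$, eliminating the outside vertices gives
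$$M_{kl}=A\Big(\delta_{kl}-\sum_\gamma\tau^{|\gamma|}\prod_{z\text{ inner to }\gamma}\nu(z)^{-1}\Big).\tag{5}$$
Here $\gamma$ runs over the walks from $Fq_k$ to $Fq_l$ that use only edges of other cells and do not meet $FK$ in between. The walks of length $n$ contribute at most $(d\tau)^n$ to the sum.

For any cell $\Delta\ni y$ the strong Markov property gives
$$G^F_s(y,y)=G^\Delta_s(y,y)+\sum_{z,z'}\eta_z\eta_{z'}\,G^F_s(z,z'),\tag{6}$$
where $z,z'$ run over the vertices of $\Delta$. The kernel $G^\Delta_s$ is that of the diffusion killed at these vertices, and $\eta_z=E_y[e^{-sT};X_T=z]$ with $T$ their hitting time. Neither depends on $F$, and $0<\sum_z\eta_z\le1$.

The main step towards (A) is to show that the resolvent at a point detects the position of the surrounding cell within its parent. Reading distant structure from exponentially small terms of a resolvent is an idea familiar from Simon's local uniqueness theorem in inverse spectral theory [11].

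*Let $y\in K$ satisfy $y_j>y_{j'}$. Let $F$ and $F'$ be compositions of any lengths whose last factors are $F_j$ and $F_{j'}$ respectively. Suppose that neither the cells $FK$, $F'K$ nor their neighbors contain a corner of $K$. Then there are $s_0$, $C$ and a function $b(s)>0$, all independent of $F$ and $F'$, such that*
$$b(s)\le G^{F'}_s(y,y)-G^F_s(y,y)\le C\,s^{\alpha-1}\tau(s)^2\qquad(s\ge s_0).\tag{7}$$

To prove (7), we compare the two matrices (5). A closed walk of length at most 3 stays in one neighboring cell, so the diagonal entries of $M/A$ and $M'/A$ agree up to $O(\tau^4)$. No walk of length 1 occurs.

A walk of length 2 between distinct corners exists exactly when the neighbors at these corners touch. The neighbors of $FK$ at the corners $k\ne j$ are its siblings, and any two of them share one vertex. The neighbor at the corner $j$ lies outside the parent and touches no sibling. Let $E^j_{kl}=1$ if $k,l,j$ are distinct, and $E^j_{kl}=0$ otherwise. Then
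$$M-M'=A\Big(\frac{\tau^2}{2}(E^{j'}-E^j)+S\Big),\qquad S_{kk}=O(\tau^4),\quad S_{kl}=O(\tau^3).\tag{8}$$
The resolvent identity reads
$$G^{F'}_s(z,z')-G^F_s(z,z')=\sum_{k,l}v_k\,(M-M')_{kl}\,v'_l,\qquad v_k=G^F_s(z,q_k),\quad v'_l=G^{F'}_s(z',q_l).\tag{9}$$
By (4) and the maximum principle, $v_k$ and $v'_l$ are $O(1/A)$. By (4) and (1), $1/A\le G_s(q_1,q_1)\le Cs^{\alpha-1}$ for $s\ge1$. Taking $z=z'=y$ gives the upper bound in (7).

For the lower bound, fix $N=2^n$ so large that every vertex $z$ of an $n$-cell $\Delta\ni y$ satisfies $z_j>z_{j'}$ and $Nz_j\ge2$. If $FK$ has level $m$, the distance from $Fz$ to $Fq_k$ in the graph of level $m+n$ is $N(1-z_k)$. Indeed, no edge changes the $k$th coordinate by more than one lattice unit. On the other hand, every vertex of $FK$ other than $Fq_k$ lies in a subcell of which it is not the $k$th corner, so some edge within $FK$ raises that coordinate by one unit.

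Put $\epsilon=\tau(s/L^n)$ and $A_n=\rho^nA(s/L^n)$. Equations (3) and (4) give, for vertices $z,z'$ of $\Delta$ and $s\to\infty$,
$$\tau\asymp\epsilon^N,\qquad A_nv_k\asymp\epsilon^{N(1-z_k)},\qquad A_nv'_k\asymp\epsilon^{N(1-z'_k)},$$
with constants independent of $F$ and $F'$. In particular $v_{j'}=O(\epsilon v_j)$ and $v'_{j'}=O(\epsilon v'_j)$.

The first term of (8) contributes to (9) the amount
$$\frac{A\tau^2}2\Big[(v_j-v_{j'})\sum_{k\ne j,j'}v'_k+(v'_j-v'_{j'})\sum_{k\ne j,j'}v_k\Big].$$
The sums are not empty, because $B\ge3$. For large $s$ this amount is therefore at least
$$c\,AA_n^{-2}\epsilon^{4N-Nz_j}\ge c\,AA_n^{-2}\epsilon^{4N-2}.$$
The diagonal of $S$ contributes $O(AA_n^{-2}\epsilon^{4N})$. For $k\ne l$ we have $z_k+z'_l\le1+1/N$, so the rest of $S$ contributes $O(AA_n^{-2}\epsilon^{4N-1})$. Thus for large $s$, (9) has a positive lower bound independent of $F,F'$, for all pairs of vertices of $\Delta$. Now (6) gives (7).

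We next show that an irrational point supplies cells to which (7) applies. Let $w$ be an address that is not eventually periodic. Let $\Sigma$ be the set of limit points of its shifts, and let $\Sigma_0\subset\Sigma$ be a minimal closed shift-invariant set. We claim that there are letters $j\ne j'$ and a sequence $\xi$ with $j\xi\in\Sigma_0$ and $j'\xi\in\Sigma$.

Suppose first that $\Sigma_0$ is infinite. Its number of words of length $n$ is then strictly increasing in $n$ [12]. Hence for each $n$ some word of length $n$ has two extensions to the left, and compactness gives the claim.

Otherwise $\Sigma_0$ is a periodic orbit, and $w$ contains arbitrarily long and late blocks of it. Extend each block to the left until the period breaks. The breaks occur at positions tending to infinity, since $w$ is not eventually periodic. Compactness again gives the claim.

By minimality, $j$ occurs in $\xi$, and every letter of $\xi$ occurs infinitely often. Consider the first position $m$ at which $\xi$ takes a value in $\{j,j'\}$. For the point $y$ with address $\xi$, the coordinate belonging to that letter exceeds $2^{-m}$, while the other is at most $2^{-m}$. So $y_j\ne y_{j'}$. After renaming the two letters if necessary, we have $y_j>y_{j'}$.

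We can now prove that 3 implies 1 in (A). Suppose that $x$ is irrational and that 3 holds. The function
$$\Phi(\log s):=s^{1-\alpha}G_s(x,x)=\int_0^\infty e^{-u}u^{-\alpha}f_x(\log u-\log s)\,du\tag{10}$$
then differs from an almost periodic function by $o(1)$ as $s\to\infty$, by dominated convergence. Let $F^m=F_{w_1}\cdots F_{w_m}$, and define $x^m$ by $x=F^mx^m$. Then
$$s^{1-\alpha}G^{F^m}_s(x^m,x^m)=\Phi(\log s+m\log L).\tag{11}$$

By the claim, there are two sequences of levels $m\to\infty$ along which $x^m\to y$, with $w_m=j$ on the first and $w_m=j'$ on the second. By Bochner's criterion we may pass to subsequences along which the right side of (11) converges to almost periodic functions $P_1(\log s)$ and $P_2(\log s)$.

We may replace $x^m$ by $y$ in these limits. Indeed, $G^F_s(y,y)^{1/2}$ is the norm of evaluation at $y$ for a form that dominates $\mathcal E_s$. It is therefore bounded uniformly in $F$, and it varies by at most the square root of the effective resistance between the two points.

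Since $x$ is not a corner, (7) applies for large $m$. It gives
$$0<(P_2-P_1)(\log s)\le C\tau(s)^2\qquad(s\ge s_0).$$
An almost periodic function that tends to zero vanishes identically, so this is a contradiction.

That 2 implies 3 is trivial. To see that 1 implies 2, let $x$ be rational with eventual period $r$. The corners are covered by (14) below, so assume that $x$ is not one. The homothety with center $x$ and ratio $2^{-r}$ maps a neighborhood of $x$ in $K$ onto a smaller one, and it sends cells to cells. As the neighborhood one can take the cell at which the periodic part of $w$ begins or, if $x$ is a vertex, two cells meeting at $x$.

Along a progression $m=m_0+kr$, the point $x^m$ is then constant, and the walks of any given length in (5) are eventually the same. Hence $M$ converges, and so does $\rho^mG_{L^ms}(x,x)$, for every $s>0$.

The latter is the Laplace transform of $B^{-m}p_{t/L^m}(x,x)$. These functions of $t$ are completely monotone and bounded by $C(1+t^{-\alpha})$, so they converge locally uniformly. Thus $f_x(v-m\log L)$ converges locally uniformly along the progression, which is statement 2. This completes the proof of (A).

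We turn to (B). Folding together the two cells at a vertex preserves the return probabilities in (4), up to a number of steps that tends to infinity with $m$. By the argument just given, $P$ at a vertex other than a corner is therefore one half of $P$ at a corner. It suffices to treat a corner $q$.

From (2), $G_s(q,q)=a(g+2)/g$. Using (3) and $sG_s\to1$ as $s\to0$, we get
$$G_s(q,q)=\frac{g(s)+2}{2s\,Z(s)},\qquad Z(s)=\prod_{n\ge1}\Big(1+\frac{g(s/L^n)}B\Big).\tag{12}$$
The nonzero poles are the points $-L^n\lambda$ with $n\ge1$ and $g(-\lambda)=-B$. This is the description of the spectrum by decimation [13,14]; what we need is the size of the residues.

Put $\zeta_k=-g(-\lambda/L^k)$. Then $\zeta_0=B$, $\zeta_{k-1}=\zeta_k(L-\zeta_k)$ and $\zeta_k\to0$. For $0\le z\le L$ let $y(z)$ be the smaller root of $y(L-y)=z$. Each $\zeta_k$ is either $y(\zeta_{k-1})$ or $L-y(\zeta_{k-1})$. The numbers $\lambda=\lim L^k\zeta_k$ correspond bijectively to the sequences of choices in which the larger root is taken finitely often. We have
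$$B=\lambda\prod_{k\ge1}\Big(1-\frac{\zeta_k}L\Big),\qquad g'(-\lambda)=\prod_{k\ge1}\Big(1-\frac{2\zeta_k}L\Big),\qquad Z(-\lambda)=\prod_{k\ge1}\Big(1-\frac{\zeta_k}B\Big).$$

The values $g_n=g(-L^n\lambda)$ do not depend on $\lambda$. Here $g_1=-2B$, and $g_n$ is positive and grows at least geometrically for $n\ge2$. So the poles are simple, and the residue of (12) at $-L^n\lambda$ is
$$\frac{\gamma_nB^n}{\lambda\,Z(-\lambda)\,g'(-\lambda)},\qquad \gamma_1=d,\qquad \frac{\gamma_{n+1}}{\gamma_n}=\frac{g_{n+1}+2}{g_{n+1}+2B}.$$
In particular $\gamma_n\to\gamma>0$. With $\psi(u)=u^\alpha e^{-u}$, the eigenfunction expansion becomes
$$t^\alpha p_t(q,q)=t^\alpha+B^{-1-\alpha}\sum_{n\ge1}\gamma_n\sum_\lambda W(\lambda)\,\psi(tL^n\lambda).$$
The weight $W(\lambda)$ is a product with one factor for each $k\ge1$. The factor is $\phi_-(y)$ if $\zeta_k$ is the smaller root $y$, and $\phi_+(y)$ if $\zeta_k=L-y$, where
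$$\phi_-(y)=\frac{(1-y/L)^{1+\alpha}}{(1-y/B)(1-2y/L)},\qquad \phi_+(y)=\frac{y^{1+\alpha}}{(2-y)(L-2y)}.$$

Let $\lambda_*$ correspond to always taking the smaller root. We shall show that this one term outweighs all the others together:
$$\sum_\lambda W(\lambda)\le\tfrac{11}6\,W(\lambda_*).\tag{13}$$
Given (13), dominated convergence shows that statement 2 of (A) holds at $q$ with
$$P(v)=\gamma B^{-1-\alpha}\sum_\lambda W(\lambda)\,\chi(\lambda e^v),\qquad \chi(u)=\sum_{n\in\mathbb Z}\psi(L^nu).\tag{14}$$
Hence
$$\frac{\theta_n}{\theta_0}=\frac{\Gamma(\alpha-in\omega)}{\Gamma(\alpha)}\cdot\frac{\sum_\lambda W(\lambda)\lambda^{in\omega}}{\sum_\lambda W(\lambda)}.$$
By (13), the last quotient has modulus between $\frac{12}{11}-1$ and $1$. This is (B).

The proof of (13) uses bounds that are uniform in $L\ge5$. We have $2/3<\alpha<1$. The expression for $\phi_-$, with $\alpha$ replaced by $2/3$, decreases in $L$. Therefore
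$$\frac1{1-y/B}\le\phi_-\le\bar\phi_-:=\frac{(1-y/5)^{5/3}}{(1-y/3)(1-2y/5)},\qquad \phi_+\le\bar\phi_+:=\frac{\max(y^{5/3},y^2)}{(2-y)(5-2y)}.$$
The functions $y^{-1}\log\bar\phi_-$ and $y^{-5/3}\bar\phi_+$ are increasing. Substitution gives the following upper bounds.

| $y$ | $1.382$ | $1.11$ | $1$ | $0.294$ | $0.21$ |
|---|---|---|---|---|---|
| $\bar\phi_-$ | $2.42$ | $1.88$ | $1.73$ | $e^{0.128}$ | – |
| $\bar\phi_+$ | $1.39$ | $0.5$ | $1/3$ | $0.0173$ | $0.0091$ |

The root $y(z)$ is increasing and satisfies
$$y(L)\le1.382,\quad y(L-0.69)\le1.11,\quad y(L-1)=1,\quad 0.69\le y(B)<1,$$
$$y(1.382)\le0.294,\quad y(1)\le0.21,\quad y(z)\le z/4.9\ \text{ for }z\le0.294.$$

Let $h(z)$ be the sum of the products of factors over all choices starting from $\zeta_0=z$. Let $h_0(z)\ge1$ be the term with no larger root. We first allow larger roots only up to a fixed step. Then $h$ is bounded, and with $y=y(z)$,
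$$h(z)\le\phi_-(y)\,h(y)+\phi_+(y)\,h(L-y).\tag{15}$$
The bounds below do not depend on that step, so the restriction can be removed at the end.

Let $h_1,h_2,h_3$ be the suprema of $h$ on $[0,1.382]$, $[0,L-1]$ and $[0,L]$. Decompose $h$ according to the first larger root, and sum the resulting geometric series. This gives
$$h_0(z)\le1.18,\quad h(z)\le h_0(z)(1+0.019h_3)\qquad(z\le1.382),$$
$$h(z)\le h_0(z)(1+0.01h_3)\qquad(z\le1).$$
If $z\le L-1$ then $y\le1$, and otherwise $L-y\le L-1$. So (15) gives
$$h_2\le1.73h_1+h_3/3,\qquad h_3\le2.42h_1+1.39h_2.$$
It follows that $h_3\le9h_1$, $h_2\le4.73h_1$ and $h_1\le1.48$.

Now put $y_1=y(B)=1-\delta$. By (15), $h(L-y_1)\le1.88h_1+0.5h_2\le6.3$. The equation for $y_1$ gives $1-y_1/B=1/(1+\delta)$ and $L-2y_1=(1+\delta^2)/\delta$. Hence
$$\frac{\phi_+(y_1)}{\phi_-(y_1)}\le\frac{\delta(1-\delta)^{5/3}}{(1+\delta)^2}\le\delta e^{-10\delta/3}<0.111.$$
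One more use of (15) yields
$$\frac{h(B)}{h_0(B)}\le1+0.01\cdot13.32+0.111\cdot6.3<\frac{11}6,$$
which proves (13).

The function $C(s)$ studied in [1] is, up to normalization, the transform (10) of $P$. Its $n$th Fourier coefficient therefore carries the further factor $|\Gamma(1-\alpha+in\omega)|$. By (B) and the reflection formula, that coefficient is bounded above and below by constant multiples of $\exp(-2\pi^2n/\log L)$. For $d=2$ this rate is about $4.7\times10^{-6}$ per harmonic, which accounts for the hierarchy reported in [1].

It remains to prove (C). We use the following consequence of spectral decimation [13]: every nonzero Neumann eigenvalue $\lambda$ satisfies $g(-\lambda/L^m)\in\{-B,-L\}$ for some $m\ge1$. Define the increasing function
$$\ell(z)=\lim_kL^ky^{\circ k}(z)=z\prod_{k\ge1}\big(1-y^{\circ k}(z)/L\big)^{-1}.$$
Larger roots lie in $[B,L]$. Looking at the last one shows that all nonzero eigenvalues lie in $\bigcup_nL^n[\ell(B),\ell(L)]$.

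Write $\ell(L)/\ell(B)=L^\kappa$. Since $\ell(z)=L\,\ell(y(z))$, the bounds on $y$ give
$$L^\kappa\le\frac{y(L)}{y(B)}\prod_{k\ge2}\Big(1-\frac{y^{\circ k}(L)}L\Big)^{-1}\le\frac{1.382}{0.69}\cdot\frac1{1-0.37/5}<2.2.$$
Thus $\kappa\le\kappa_0$. The first inequality also shows that $L^\kappa\to1$ as $d\to\infty$.

Let $\varphi_\lambda$ be the orthonormal eigenfunctions, and put $\mu_\lambda=\varphi_\lambda(x)^2\lambda^{-\alpha}$. By (1), the total of $\mu_\lambda$ over a dyadic range of $\lambda$ is bounded. Integrating $f_x(v)=e^{\alpha v}+\sum_{\lambda>0}\mu_\lambda\psi(\lambda e^v)$ term by term gives, for $n=0,1$,
$$\int_{-T}^0f_x(v)e^{-in\omega v}\,dv=\Gamma(\alpha-in\omega)\sum_{0<\lambda\le e^T}\mu_\lambda\lambda^{in\omega}+O(1).\tag{16}$$

Let $f_-$ and $f_+$ be the lower and upper limits of $f_x$. For $n=0$ the left side of (16) is at least $(f_--o(1))T$. For $n=1$ its modulus is at most $((f_+-f_-)/\pi+o(1))T$. The numbers $\lambda^{i\omega}$ lie in an arc of length $2\pi\kappa<\pi$, so
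$$\Big|\sum\mu_\lambda\lambda^{i\omega}\Big|\ge\cos(\pi\kappa)\sum\mu_\lambda.$$
These three bounds give the first assertion of (C).

For the second assertion, put $t_0=1/(L^{n+1}\ell(B))$ and $t_1=1/(L^n\ell(L))$. No eigenvalue lies strictly between $1/t_1$ and $1/t_0$. Splitting the eigenfunction expansion at this gap gives, for $u\ge1$,
$$p_{ut_0}(x,x)\le e\,p_{t_1}(x,x)+e^{1-u}p_{t_0}(x,x).$$
Multiply by $(ut_0)^\alpha$ and let $n\to\infty$. We obtain
$$1/R(x)\le e\,u^\alpha\big(L^{\kappa\alpha}/B+e^{-u}\big).$$
The choice $u=\log L+\log\log L$ gives $R(x)\ge(1-o(1))\,d/(e\log d)$, uniformly in $x$.

At a corner, (14) gives $R(q)\le\max\chi/\min\chi$. Exactly one of the points $L^nu$ lies in $[L^{-1/2},L^{1/2})$, and the others contribute $o(1)$ to $\chi(u)$. Hence $\max\chi\to1/e$. Likewise one of the points $L^nu$ lies in $[L^{-1}\log L,\log L)$. Since $\psi$ is unimodal and $1-\alpha=O(1/(L\log L))$, it follows that $\min\chi\ge(1-o(1))L^{-1}\log L$. Thus $R(q)\le(1+o(1))\,d/(e\log d)$, and (C) is proved.

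By (A), log-periodic asymptotics occur on a countable dense set and nowhere else. The argument does not decide whether the asymptotics of $f_x$ determine the tail of the address up to a permutation of the letters. The other subject of [1], Flory's formula for self-avoiding walks, is not addressed here.

**References**

[1] T. Hattori and H. Nakajima, *Transition density of diffusion on Sierpinski gasket and extension of Flory's formula*, arXiv:cond-mat/9411097.

[2] M. T. Barlow and E. A. Perkins, Probab. Theory Related Fields **79**, 543 (1988).

[3] T. Kumagai, Probab. Theory Related Fields **96**, 205 (1993).

[4] J. Kigami, *Analysis on Fractals* (Cambridge University Press, 2001).

[5] P. J. Grabner and W. Woess, Stochastic Process. Appl. **69**, 127 (1997); B. Krön and E. Teufl, Trans. Amer. Math. Soc. **356**, 393 (2004).

[6] G. Derfel, P. J. Grabner and F. Vogl, *The zeta function of the Laplacian on certain fractals*, arXiv:math/0508315.

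[7] T. Kumagai, Publ. Res. Inst. Math. Sci. **33**, 223 (1997).

[8] N. Kajino, *On-diagonal oscillation of the heat kernels on post-critically finite self-similar fractals*, Probab. Theory Related Fields **156**, 51 (2013).

[9] N. Kajino, *Non-regularly varying and non-periodic oscillation of the on-diagonal heat kernels on self-similar fractals*, Contemp. Math. **601**, 165 (2013).

[10] S. Andres, D. Croydon and T. Kumagai, *Heat kernel fluctuations for stochastic processes on fractals and random media*, arXiv:2310.11107.

[11] B. Simon, Ann. of Math. **150**, 1029 (1999).

[12] M. Morse and G. A. Hedlund, Amer. J. Math. **60**, 815 (1938).

[13] T. Shima, Japan J. Indust. Appl. Math. **8**, 127 (1991); M. Fukushima and T. Shima, Potential Anal. **1**, 1 (1992).

[14] A. Teplyaev, J. Funct. Anal. **159**, 537 (1998).
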